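\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\pg}{\mathsf{pg}}
\newcommand{\im}{\mathrm i}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
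\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Crystallographic bulk-boundary correspondence: twisted indices for arbitrary space groups and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a twisted Toeplitz index theorem for every space group, symmetry class and boundary hyperplane, with disorder allowed. The index vanishes exactly when the entanglement spectrum across the hyperplane can be stably gapped, and a coarser index does the same for the physical boundary. For the wallpaper group $\pg$, we show that the $\ZZ/2$ invariant is not the parity of the kernel of one Toeplitz operator, as previously stated, and we give the correct count. We also prove that it forbids localisation when the glide symmetry holds only on average.
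\end{abstract}

\tableofcontents

\section{Introduction}
A topological insulator is usually recognised by the gapless modes which appear when it is cut open. For symmetries that preserve the half-space, this \emph{bulk-boundary correspondence} is well understood: the bulk $K$-theory class is sent to the class of the half-space Hamiltonian by the connecting map of a Toeplitz or Mayer--Vietoris sequence \cite{KRS,PSB,BKR1,Kubota1,AMZ}. A crystal can also have glides, mirrors, rotations or inversions which \emph{exchange} the two sides of the cut. Their role is less clear, since neither half of the sample has such a symmetry by itself.

Gomi and Thiang \cite{GT} proposed that these symmetries should act as the odd elements of a graded boundary group. They studied chiral Hamiltonians with wallpaper group $\pg$, cut along a glide axis, and constructed a Gysin map $\pi_*$ to a twisted $K$-group $\ZZ/2$. Their main theorem identifies $\pi_*$ with the parity of the kernel of a Toeplitz operator, taken at any one value of the edge momentum. They suggested that similar theorems hold for the torsion-free space groups in 3D, and the case of general groups is raised in \cite{GT2}. The bulk groups have since been described by T-duality \cite{GT2,GKT}, and there are operator-algebraic treatments of corner and hinge modes \cite{OPS1,Hayashi}.

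We begin with an example showing that the pointwise formula of \cite{GT} is false. The parity in question can depend on the momentum, and an arbitrarily small symmetric perturbation of their model gaps the edge completely. Their bulk and edge groups and their Gysin sequence are unaffected. What has to change is the analytic index, together with its physical meaning.

Our main purpose is to settle both points in general. We allow any dimension, any space group, any symmetry class in the sense of Freed--Moore \cite{FM}, covariant disorder, and any hyperplane $\Sigma$, rational or not. We define an analytic index as a spectral flow, and prove that it equals a topological index, which is the Gysin map in the periodic case (Theorem \ref{thm:index}). We compute its kernel and image (Theorem \ref{thm:exact}). We then obtain two necessary and sufficient conditions:
\begin{itemize}
\item The index vanishes if and only if the \emph{spectrally flattened} Hamiltonian can be given a gapped boundary, and this happens if and only if the phase is a stack of decoupled layers which avoid the cut (Theorem \ref{thm:flat}).
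\item The \emph{physical} boundary can be gapped if and only if the index vanishes once the side-exchanging symmetries are forgotten (Theorem \ref{thm:physical}).
\end{itemize}
Both statements concern stable deformations which respect the symmetries preserving the direction of $\Sigma$. The difference between the two conditions is computed for rational cuts in Proposition \ref{prop:difference}, and made explicit for all torsion-free groups in 3D. For an inversion-symmetric crystal, a single generic cut detects every non-atomic phase (Corollary \ref{cor:generic}). For $\pg$, Theorem \ref{thm:pg} expresses $\pi_*$ by a Fredholm determinant and by a count of zero modes over the whole edge Brillouin circle, and Theorem \ref{thm:disorder} gives delocalisation in the presence of disorder.

The truncation of a flattened Hamiltonian encodes the single-particle \emph{entanglement spectrum} \cite{Fidkowski}. That side-exchanging symmetries can protect this spectrum without protecting the physical one was discovered for inversion in \cite{TZV,HPB}, and studied for other examples in \cite{CMR}. Theorem \ref{thm:flat} is a general form of that observation, with a converse. The delocalisation of boundaries by an average symmetry is the idea behind statistical topological insulators \cite{Fulga}; see \cite{ZCDA} for recent work involving glides.

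Mathematically, our main tool is Kasparov's equivariant Bott periodicity \cite{Kasparov}, applied to the line normal to $\Sigma$. For rational cuts, the resulting exact sequence is a close relative of Pimsner's sequence for groups acting on trees \cite{Pimsner}. For irrational cuts we use a Denjoy construction, as in \cite{PSS}; Toeplitz extensions for such cuts with translation symmetry alone are studied in \cite{JK,OPS2}.

\subsection*{Outline}
Section \ref{sec:warm} contains the counterexample. Sections \ref{sec:bulk} and \ref{sec:cuts} set up the bulk and boundary algebras. The index theorem is proved in Section \ref{sec:index}, and the two gapping criteria in Section \ref{sec:protect}. We return to $\pg$ in Section \ref{sec:pg}. Two technical lemmas are proved in the Appendix.
\medskip

{\bf Notation}: Outside Sections \ref{sec:warm} and \ref{sec:pg}, $C^*$-algebras are real, separable and $\ZZ_2$-graded, and $C_0(X)$ consists of real-valued functions. We put $SB=C_0(0,1)\otimes B$. Results of \cite{GT} are numbered as in the arXiv version.

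\section{Warm up: gapping the edge of the Klein bottle phase}\label{sec:warm}
We recall the setting of \cite{GT}. Write $z=e^{\im k_x}$, $u=e^{\im k_y}$, and
\[
U_r=\begin{pmatrix}0&z\\1&0\end{pmatrix},\qquad U_p=\begin{pmatrix}u&0\\0&\bar u\end{pmatrix},\qquad V=U_r^{\oplus n}.
\]
A gapped chiral Hamiltonian with $\pg$ symmetry is determined by its off-diagonal block, a continuous map $U:\cB_x\times\cB_y\to{\rm GL}(2n,\CC)$ on the Brillouin torus with
\begin{equation}\label{eq:pg}
V(k_x)U(k_x,k_y)=U(k_x,-k_y)V(k_x).
\end{equation}
The stable homotopy classes of such maps form a group $\ZZ[U_r]\oplus\ZZ/2$, and $\pi_*$ is the projection onto $\ZZ/2$ (\cite{GT}, \S7.1). The class of $U_p$ is called the \emph{Klein bottle phase}.

Fix $k_x$, and let $M_U$ be multiplication by $U(k_x,\cdot)$ on $L^2(\cB_y)\otimes\CC^{2n}$. Let $P_+$ be the Hardy projection and $\epsilon=2P_+-1$. Cutting along the glide axis replaces $M_U$ by
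\[
\breve U=\tfrac12(M_U+\epsilon M_U\epsilon)=T_U\oplus T_U',\qquad T_U=P_+M_UP_+.
\]
The glide acts by $(\wt Vf)(k_y)=\bar uVf(-k_y)$. It commutes with $M_U$, anticommutes with $\epsilon$, and squares to $z$. In particular, $T_U$ and $T_U'$ are unitarily equivalent. Theorem 7.1 of \cite{GT} asserts that, for unitary $U$,
\begin{equation}\label{eq:false}
\pi_*[U]=\dim\Ker T_U(k_x)\bmod 2\qquad\text{for every }k_x.
\end{equation}

\begin{proposition}\label{prop:example}
Let $U=aU_p+bU_r$, where $a,b$ are continuous functions of $k_x$ such that $\det U=a^2-b^2z$ never vanishes. Then $M_U^{-1}\breve U$ is the direct sum of an identity operator and a $2\times2$ matrix with determinant
\[
\frac{-b^2z}{a^2-b^2z}.
\]
Thus $T_U(k_x)$ is invertible if $b(k_x)\ne0$. Its kernel is one-dimensional if $b(k_x)=0$.
\end{proposition}
\begin{proof}
The difference $M_U-\breve U$ sends $\bar ue_1\mapsto ae_1$ and $e_2\mapsto a\bar ue_2$, and kills the other basis vectors $u^le_i$. Hence $M_U^{-1}\breve U$ is the identity on those vectors, and in the basis $(\bar ue_1,e_2)$ of the remaining plane it is
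\[
1-\frac{a}{a^2-b^2z}\begin{pmatrix}a&-bz\\-b&a\end{pmatrix}
=\frac{b}{a^2-b^2z}\begin{pmatrix}-bz&az\\a&-bz\end{pmatrix}.
\]
All the claims follow.
\end{proof}

\begin{example}\label{ex:gapped}
For $0<\lambda<1$, the map $U_\lambda=U_p+\lambda U_r$ satisfies Eq.\ \eqref{eq:pg} and is homotopic to $U_p$. Its truncation is invertible for every $k_x$. So the Klein bottle phase can have a fully gapped edge.
\end{example}

\begin{example}\label{ex:flat}
Take $b=\im\lambda(1+\bar z)/2$ and $a=\sqrt{1-|b|^2}$. Then $bz=-\bar b$, so $U$ takes values in ${\rm SU}(2)$. The kernel of $T_U(k_x)$ has dimension $1$ at $k_x=\pi$ and dimension $0$ elsewhere. This disproves Eq.\ \eqref{eq:false}.
\end{example}

The argument in \cite{GT} reads the $K$-theory class of a Fredholm family from its kernel at one point. This is legitimate when the kernels form a vector bundle, as in Corollary 6.4 there, but not in general. Note, however, that one zero mode survives in Example \ref{ex:flat}, where $U$ is unitary. We will see that this is unavoidable.

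\section{Tight-binding models and bulk invariants}\label{sec:bulk}
\subsection{The bulk algebra}
Let $G$ act isometrically on $\EE^d$, with finite kernel and with image a space group. Fix a hyperplane $\Sigma$. \emph{We replace $G$ by the finite-index subgroup which preserves the direction of $\Sigma$.}

Let $D$ be a unital $C^*$-algebra with a twisted action of $G$ by graded automorphisms, whose 2-cocycle $\tau$ is even. The \emph{bulk algebra} is the twisted crossed product $A=D\rtimes G$, generated by $D$ and even unitaries $u_g$. A \emph{Hamiltonian with $n$ orbitals} is an odd self-adjoint element
\[
H\in M_{n|n}(A)={\rm End}(\RR^{n|n})\hot A.
\]
It is \emph{gapped} if it is invertible, and \emph{flat} if $H^2=1$. The reference Hamiltonian is $H_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, in any size. A \emph{stable deformation} consists of adding orbitals on which the Hamiltonian is $H_0$, followed by a homotopy of gapped Hamiltonians.

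\begin{example}
For $D=\CC$, trivially graded, we obtain chiral Hamiltonians. A general symmetry class \cite{FM,Thiang} is given by $\tau$ and two homomorphisms $\phi,\chi:G\to\{\pm1\}$, marking the antiunitary symmetries and those which anticommute with $H$. Let $\Omega$ be a compact metrisable $G$-space of disorder configurations. Take $D=C(\Omega,\CC)\otimes\RR[\sigma]$, with $\sigma$ an odd self-adjoint involution. Let $g$ act by $\sigma\mapsto\chi(g)\sigma$, and on functions by translation, followed by complex conjugation when $\phi(g)=-1$. The odd elements then give the covariant families of operators on the twisted regular representation which commute or anticommute with $g$ according to $\chi(g)$.
\end{example}

For a $G$-$C^*$-algebra $X$ we write $\cF(X)=(D\hot X)\rtimes G$. This functor is exact. It sends $KK^G$-classes to $KK$-classes by Kasparov's descent \cite{Kasparov}, the cocycle being removed by stabilisation \cite{PR}.

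\subsection{Spectral flow and van Daele's $K$-theory}
Put $K(B)=KK(\RR,SB)$, and let $K_j(B)$ denote the groups obtained from $K_0:=K$ by further suspensions. With this indexing, $K(B)$ is the usual odd $K$-group when $B$ is complex and trivially graded.

Let $X_t$, $0\le t\le1$, be a norm-continuous path of odd self-adjoint operators on a countably generated graded Hilbert $B$-module. Suppose that each $X_t$ is invertible modulo compact operators, and that $X_0,X_1$ are invertible. After normalisation, the path is a Kasparov $(\RR,SB)$-module. We call its class the \emph{spectral flow} $\sfl(X_t)\in K(B)$; see \cite{BCDR} for a systematic treatment. It is homotopy invariant, additive under concatenation, and zero on paths of invertibles. An arrow $X\to X'$ denotes the straight path.

We use the following result of van Daele \cite{vD}, with the connecting map described as in \cite{BKR2}, Proposition 5.7.
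\begin{itemize}
\item[(vD)] Let $0\to I\to T\to B\to0$ be semisplit and $T$ unital, with an odd self-adjoint unitary $H_0\in T$ homotopic to $-H_0$. The odd self-adjoint invertible matrices over $B$, up to homotopy and addition of $H_0$, form a group $DK(B)$. There is a long exact sequence containing $DK(T)\to DK(B)\to KK(\RR,I)$. The last map sends $H\in M_k(B)$ to the class of any odd self-adjoint lift of $H$, acting on $I^k$.
\end{itemize}
Apply this to $0\to SB\to C([0,1],B)\to B\oplus B\to0$, with $B=M_{2|2}(A)$. We find that
\begin{equation}\label{eq:bulkclass}
[H]:=\sfl(H_0\to H)\in K(A)
\end{equation}
takes every value in $K(A)$, and is a complete invariant of stable deformation.

\section{Boundary symmetries and the space of cuts}\label{sec:cuts}
\subsection{Rational and irrational hyperplanes}
Let $y$ be the signed distance from $\Sigma$, called the \emph{height}. The group $G$ acts on heights by $gy=c(g)y+g0$, where $c(g)=\pm1$. Let $N$ be the kernel of this action, and $G_m$ the stabiliser of $m\in\RR$. Then $G_m=N$ unless some element reflects $\RR$ about $m$, in which case we call $m$ a \emph{mirror height}. There are finitely many orbits of mirror heights. We write $A_m=D\rtimes G_m\subset A$, and call a Hamiltonian over $A_m$ a \emph{layer at height $m$}. The group $G_0$, graded by $c$, is the frieze or layer group of the boundary considered in \cite{GT,GT2}.

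The orbit $O=G0$ is either discrete or dense, and we call $\Sigma$ \emph{rational} or \emph{irrational} accordingly. In each case we define an invariant set $Y\subset\RR\setminus O$, a line $\wt\RR$ with a $G$-action, an equivariant map $q:\wt\RR\to\RR$, and a closed invariant subset $Z\subset\wt\RR$, the \emph{space of cuts}.
\begin{itemize}
\item If $\Sigma$ is rational, $Y$ is the set of midpoints of the components of $\RR\setminus O$. We put $\wt\RR=\RR$ and $Z=O$.
\item If $\Sigma$ is irrational, $Y$ is any non-empty finite union of orbits in $\RR\setminus O$ which contains all mirror heights outside $O$. We obtain $\wt\RR$ by replacing each $m\in Y$ with an interval $\{m\}\times[-1,1]$, and set $g(m,t)=(gm,c(g)t)$. The map $q$ collapses these intervals, and $Z$ is the complement of their interiors.
\end{itemize}
In both cases, $O$ is dense in $Z$, and $\wt\RR\setminus Z$ is a disjoint union of open intervals $I_m$, $m\in Y$, with $gI_m=I_{gm}$. We write $y$ also for the function $q$ on $Z$. For $m\in Y$, the function $\sgn(m-y)$ on $O$ extends continuously to $Z$.

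Let $Cl_1$ be generated by an odd self-adjoint involution $e$, with $g\cdot e=c(g)e$. The \emph{boundary algebra} and its subalgebra without $e$ are
\[
E=\cF(C_0(Z)\otimes Cl_1),\qquad E^\circ=\cF(C_0(Z)).
\]
The algebra $A$ acts on both by multipliers. For rational $\Sigma$, the indicator function $\delta_0$ of $0\in Z$ is a full projection, and $\delta_0E\delta_0=(D\hot Cl_1)\rtimes G_0$. So in that case $K(E)$ is the $K$-theory of the boundary group with the additional graded twist $c$.

\subsection{Truncation}
Give the $j$-th orbital a height $y_j\in Y$. This only excludes atoms on the cut: in the rational case all that matters is the component of $\RR\setminus O$ containing $y_j$, and in the irrational case we may enlarge $Y$.

A Hamiltonian acts on the regular module $\ell^2(G,D)^{n|n}$, where the site $(g,j)$ has height $g^{-1}y_j$. Let $\epsilon$ multiply each site by the sign of its height. The \emph{truncation} of $a\in M_{n|n}(A)$ is
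\[
\breve a=\tfrac12(a+\epsilon a\epsilon).
\]
Thus $\breve H$ is the direct sum of the two half-space Hamiltonians with Dirichlet boundary conditions. With disorder, invertibility of $\breve H$ means a uniform gap for all $\omega\in\Omega$.

Let $p_j$ project onto the $j$-th copy of $\RR^{1|1}$, and define an odd self-adjoint involution on the module $E^{n|n}$ by
\[
\Gamma=\sum_jp_j\hot s_je,\qquad s_j=\sgn(y_j-y).
\]
It anticommutes with $H_0$.

\begin{lemma}\label{lem:trunc}
The graded commutator of $\Gamma$ with any $a\in M_{n|n}(A)$ lies in $M_{n|n}(E)$. For homogeneous $a$, the multiplier $\frac12(a+(-1)^{|a|}\Gamma a\Gamma)$ of $M_{n|n}(E^\circ)$ is represented by $\breve a$ in a faithful representation.
\end{lemma}
\begin{proof}
Consider a hopping term $a=x\hot bu_g$, where $x=p_ixp_j$ and $b\in D$. Since $u_gs_jeu_g^*=\sgn(gy_j-y)e$, the multiplier in question is $\theta_{igj}a$, with
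\begin{equation}\label{eq:theta}
\theta_{igj}=\tfrac12\big(1+\sgn(y_i-y)\sgn(gy_j-y)\big).
\end{equation}
The function $1-\theta_{igj}$ is the indicator of the compact part of $Z$ between $y_i$ and $gy_j$. This proves the first claim.

Represent $E^\circ$ on $\ell^2(G,D)$ by letting $f\in C_0(Z)$ act on the site $h$ as $f(h0)$. This is faithful, because $O$ is dense in $Z$ and $G$ is amenable. The term $a$ maps the site $(h,j)$ to $(gh,i)$, and $\theta_{igj}(gh0)$ is $1$ or $0$ according as $h^{-1}y_j$ and $(gh)^{-1}y_i$ have equal or opposite signs.
\end{proof}

From now on we identify $\breve a$ with this multiplier. In particular, $\breve H=\frac12(H-\Gamma H\Gamma)$.

\section{Construction of the bulk-boundary index map}\label{sec:index}
\subsection{Topological index}\label{sec:top}
If $G$ acts isometrically on a Euclidean space $W$, the Bott element $\beta_W\in KK^G(\RR,C_0(W)\otimes Cl(W))$ is invertible, since the isometry group of $W$ is amenable (\cite{Kasparov}, \S5). For the line of heights, $\beta=\beta_\RR$ is represented by $\psi e$, where $\psi$ is any continuous function tending to $\mp1$ at $\pm\infty$. We define the \emph{topological index} as the composition
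\[
\kappa:K(A)\xrightarrow[\cong]{\ \beta\ }K\big(\cF(C_0(\RR)\otimes Cl_1)\big)\xrightarrow{\ (q|_Z)^*\ }K(E).
\]
It is the Kasparov product with the $(A,E)$-module $(E,s_je)$, for any $j$.

Call the model \emph{periodic} if $\Sigma$ is rational, $D$ is a complex algebra on which $g$ acts linearly or antilinearly according to $\phi(g)$, and the twisted action is pulled back from $F=G/\Pi$, for a normal finite-index lattice $\Pi$ of translations. We may then assume that $G=\Pi G_0$. Indeed, forgetting the symmetries outside $\Pi G_0$ increases the number of orbitals, but changes neither the module $E^{n|n}\delta_0$ nor the operators $H$ and $\Gamma$ on it. Normalise heights so that $O=\ZZ$. Restriction of characters gives an $F$-equivariant circle bundle of Brillouin tori,
\[
\pi:\cB=\wh\Pi\longrightarrow\cB_0=\wh{\Pi\cap G_0},
\]
where antiunitary elements act with an extra complex conjugation. Its vertical tangent bundle is $\cB\times\RR$, with $F$ acting on $\RR$ by $c\phi$. Lifting $F$ to $G_0$, we can write $A$ as a crossed product $C(\cB,D)\rtimes F$ whose cocycle is pulled back from $\cB_0$. So $K(A)$ is a twisted equivariant $K$-group of $\cB$ \cite{FM,Kubota2}, and there is a \emph{Gysin map}
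\[
\pi_*:K(A)\longrightarrow K\big((C(\cB_0,D)\hot Cl_{0,1})\rtimes F\big).
\]
Here $Cl_{0,1}$ is the Clifford algebra of the fibre direction, with generator $f=-f^*$, $f^2=-1$. As usual, $\pi_*$ is defined by embedding $\cB$ in $\cB_0\times W$, for a representation $W$ of $F$, and using the Thom isomorphisms of the normal bundle and of $W$. The substitution $e=\im f$ identifies its target with $K(\delta_0E\delta_0)=K(E)$. We choose the fibre coordinate $\vartheta$ so that $\im\partial_\vartheta u_t=(t0)u_t$ for $t\in\Pi$.

\subsection{Analytic index}
Let $H$ be gapped. By Lemma \ref{lem:trunc}, the square of $(1-t)\Gamma+tH$ equals $(1-t)^2+t^2H^2$ modulo compact operators on $E^{n|n}$. So the following makes sense.

\begin{definition}
The \emph{analytic index} of $H$ is $\ind(H)=\sfl(\Gamma\to H)\in K(E)$.
\end{definition}

It is invariant under stable deformation. For flat $H$, it is governed by the zero modes of the truncation, through the identity
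\begin{equation}\label{eq:factor}
2\breve H=(H+\Gamma)H(H-\Gamma).
\end{equation}
Indeed, $H$ and $\Gamma$ are then both unitary, so the path $\Gamma\to H$ can fail to be invertible only at its midpoint $\frac12(H+\Gamma)$.

\subsection{Index theorem}
\begin{theorem}\label{thm:index}
For every gapped Hamiltonian $H$ and every hyperplane $\Sigma$,
\[
\ind(H)=\kappa[H].
\]
If the model is periodic, both sides are equal to $\pi_*[H]$.
\end{theorem}
\begin{proof}
We may assume that $H$ is flat. The class $[H]$ is represented by the path $h_t$ which equals $\cos(\pi t)H_0$ for $t\le\frac12$ and $-\cos(\pi t)H$ for $t\ge\frac12$. The path $X_t=h_t+\sin(\pi t)\Gamma$ runs from $H_0$ to $\Gamma$ through invertibles, and then from $\Gamma$ to $H$. So it represents $\ind(H)$.

Write $\equiv$ for equality modulo the ideal $\cJ$ of compact operators on $(SE)^{n|n}$, and $\{\,,\}$ for the anticommutator. Choose a continuous $\rho:[0,\infty)\to[0,\frac\pi2]$ which is $0$ on $[0,1]$ and $\frac\pi2$ on $[2,\infty)$. Put
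\[
\Theta_t=\rho\big(t(1-t)|y|\big),\qquad X_t'=\cos\Theta_t\,h_t+\sin\Theta_t\,\Gamma.
\]
For $0<t<1$, the function $\cos\Theta_t$ has compact support in $Z$. As $t\to0$ or $1$, we have $\sin\Theta_t\to0$ strictly. Also $\|[\Theta_t,u_g]\|\to0$, since $|g^{-1}y|-|y|$ is bounded. It follows that $\Theta$ commutes with $\Gamma$, that it commutes with $h$ modulo $\cJ$, and that
\[
\sin\Theta\,\{h,\Gamma\}\equiv0,\qquad\sin(\pi t)\cos\Theta\equiv0.
\]
Using $h_t^2=\cos^2(\pi t)$, we obtain $X'^*\equiv X'$, $X'^2\equiv1$, and
\[
\{h,X'\}\equiv2\cos^2(\pi t)\cos\Theta\ge0.
\]
Moreover, $X_t'-\Gamma$ is compact for $0<t<1$, and $\Gamma$ is a compact perturbation of $1\hot s_1e$. So $X'$ is an $s_1e$-connection. By the Connes--Skandalis criterion (\cite{Blackadar}, \S18.4), $X'$ represents $\kappa[H]$. Finally,
\[
\{X,X'\}\equiv2\cos^2(\pi t)\cos\Theta+2\sin(\pi t)\sin\Theta\ge0,
\]
so $X$ and $X'$ have the same class (\cite{Blackadar}, 17.2.7). This proves the first assertion.

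For the second, recall the $KK$ form of the families index theorem \cite{CS,EM}: the Gysin map is the product with the fibrewise Dirac class, here that of $f\partial_\vartheta$. The reason is that the inverse Thom class of $\cB_0\times W$ is its fibrewise Dirac class. On a tubular neighbourhood of $\cB$, this is the product of $[f\partial_\vartheta]$ with the inverse Thom class of the normal bundle. The argument is real, $F$-equivariant and $C(\cB_0)$-linear, so it persists after taking the crossed product with a cocycle pulled back from $\cB_0$.

The Fourier transform along the fibres identifies the resulting Hilbert module with $E\delta_0=\bigoplus_tu_t\,\delta_0E\delta_0$, where $t$ runs over $\Pi/(\Pi\cap G_0)$. It takes $f\partial_\vartheta=-e\,\im\partial_\vartheta$ to $-ye$. The bounded transform of $-ye$ is a compact perturbation of $s_1e$. Hence $\pi_*=\kappa$.
\end{proof}

\begin{remark}
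Let $\Sigma$ be rational. As a $G$-space, $\EE^d=\Sigma\times\RR$, so $\beta_{\EE^d}$ is the exterior product of $\beta_\Sigma$ and $\beta$. The Bott isomorphisms for $\EE^d$ and $\Sigma$ therefore turn $\kappa$ into restriction from $\EE^d$ to the union $\Sigma\times O$ of the translates of $\Sigma$. These isomorphisms are inverse to the Dirac maps which implement crystallographic T-duality \cite{GKT}. So the index is T-dual to geometric restriction, as was checked for $\pg$ in \cite{GT}.
\end{remark}

\subsection{Kernel and image of the index}
\begin{theorem}\label{thm:exact}
There is a long exact sequence
\[
\cdots\to\bigoplus_{m\in Y/G}K_j(A_m)\xrightarrow{\ \iota\ }K_j(A)\xrightarrow{\ \kappa\ }K_j(E)\to\bigoplus_{m\in Y/G}K_{j-1}(A_m)\to\cdots,
\]
in which $\iota$ is induced by the inclusions $A_m\subset A$.
\end{theorem}
\begin{proof}
Apply $K_j\cF(\,\cdot\otimes Cl_1)$ to
\[
0\to\bigoplus_{m\in Y}C_0(I_m)\to C_0(\wt\RR)\to C_0(Z)\to0.
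\]
By Lemma \ref{lem:denjoy} below, $q^*\beta$ identifies the middle term with $K_j(A)$. The map to $K_j(E)$ is then $\kappa$.

The summand of the ideal belonging to the orbit of $m$ has the full corner $(D\hot C_0(I_m)\hot Cl_1)\rtimes G_m$. The Bott element $\beta_m$ of the $G_m$-line $I_m$ identifies the $K$-theory of this corner with $K_j(A_m)$. We may represent $q^*\beta$ by $\psi e$, where $\psi=\pm1$ outside $I_m$ and $\psi e$ is exactly $G_m$-invariant. Hence, $G_m$-equivariantly, $q^*\beta$ is $\beta_m$ followed by the inclusion $C_0(I_m)\subset C_0(\wt\RR)$. Descent is natural for the inclusion $G_m\subset G$, so the first map is $\iota$.
\end{proof}

Every $G_m$ with $m\notin O$ is contained in some $G_{m'}$ with $m'\in Y$. So $\Ker\kappa$ is generated by the layers at heights outside $O$, and does not depend on the choice of $Y$. For $\pg$ cut along a glide axis, it is generated by $[U_r]$, and thus agrees with the kernel of the Gysin map of \cite{GT}.

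\section{What the index protects}\label{sec:protect}
\subsection{Flat Hamiltonians and the entanglement spectrum}
If $H$ is flat, then $\frac12(1-\breve H)$ consists of the correlation matrices of the two half-spaces. So $\breve H$ is invertible exactly when the entanglement spectrum has a gap at its midpoint.

\begin{theorem}\label{thm:flat}
For a gapped Hamiltonian $H$, the following are equivalent.
\begin{itemize}
\item[(a)] $\ind(H)=0$.
\item[(b)] $[H]$ is a sum of classes of layers at heights outside $O$.
\item[(c)] $H$ can be stably deformed to a Hamiltonian with no hopping across $\Sigma$.
\item[(d)] $H$ can be stably deformed to a flat Hamiltonian with invertible truncation.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems \ref{thm:index} and \ref{thm:exact} give (a)$\Rightarrow$(b).

Assume (b), and write $[H]=\sum_{m\in Y/G}\iota[H_m]$ with $H_m$ gapped over $A_m$. Add new orbitals at height $m$ to carry $H_m$, and put $H_0$ on the original ones. The resulting $H'$ has the same class as $H$, so the two become homotopic after further orbitals are added. In every hopping term of $H'$ we have $y_i=gy_j$, so $\breve H'=H'$ by Eq.\ \eqref{eq:theta}. This gives (c).

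If $H'$ commutes with $\epsilon$, so does $\sgn H'$. Thus (c)$\Rightarrow$(d).

Finally, let $H'$ be flat with $\breve H'$ invertible. By Eq.\ \eqref{eq:factor}, the self-adjoint operator $H'+\Gamma$ has a right inverse, and so is invertible. The whole path $\Gamma\to H'$ is then invertible, and $\ind(H')=0$.
\end{proof}

\subsection{The physical boundary}
Let $G$ act on $\{\pm1\}$ through $c$, let $o$ be the coordinate function on this set, and put $D^+=D\otimes C(\{\pm1\})$. A superscript $+$ denotes the algebras built from $D^+$. We define $\ind^+(H)\in K(E^+)$ to be the index of $H$ regarded as a Hamiltonian over $A^+\supset A$. If $c$ is non-trivial, $A^+$ is Morita equivalent to $D\rtimes\Ker c$. So passing to $\ind^+$ amounts to forgetting the symmetries which reverse the normal direction.

By adding orbitals, we may assume that $n$ is even and that $Y=\bigcup_jGy_j$. Let $\cT$ be the $C^*$-algebra generated by the truncations $\breve a$, for $a\in M_{n|n}(A)$. Let $\cI$ consist of the elements of $M_{n|n}(E^\circ)$ which graded-commute with $\Gamma$. These are the boundary terms which do not couple the two half-spaces.

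\begin{lemma}\label{lem:toeplitz}
There is an exact sequence $0\to\cI\to\cT\to M_{n|n}(A)\to0$, semisplit by truncation. For gapped $H$, we have $\ind^+(H)=0$ if and only if $[\breve H]=0$ in $KK(\RR,\cI)$.
\end{lemma}
\begin{proof}
We have $\breve a-a\in M_{n|n}(E^\circ)$, and $A\cap E^\circ=0$ as $Z$ is non-compact. So $\breve a\mapsto a$ extends to a surjection whose kernel is $\cT\cap\cI$. Take $a=x\hot u_g$, with $x$ the even partial isometry from $p_j$ to $p_i$. Then $p_i-\breve a\breve a^*=(1-\theta_{igj})p_i$. For fixed $i$, the functions $1-\theta_{igj}$ separate the points of $Z$ and have no common zero. Hence $\cT$ contains $C_0(Z)p_i$. The products of these elements with truncated hopping terms span a dense subspace of $\cI$, so $\cI\subset\cT$.

The element $e'=oe$ is $G$-invariant, so $E^+=E^{\circ+}\hot\RR[e']$. We have $\Gamma=(2P-1)e'$, where $P=\sum_jp_j\frac12(1+os_j)$ is a full projection in the multiplier algebra of $M_{n|n}(E^{\circ+})$. It commutes with $\cT$. For a hopping term $a$ as in Lemma \ref{lem:trunc}, $PaP$ is supported where $o=s_i$ and $\theta_{igj}=1$. It follows that $b\mapsto Pb$ is an isomorphism $\cI\to PM_{n|n}(E^{\circ+})P$.

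Now $H$ anticommutes with $e'$, so the path $H\to-e'$ is invertible. Since $H-\breve H$ is compact,
\[
\ind^+(H)=\sfl(\Gamma\to H\to-e')=\sfl(\Gamma\to\breve H\to-e').
\]
The last path commutes with $P$. On the range of $1-P$ it goes from $-e'$ to $\breve H$ and back, and contributes zero. On the range of $P$ it is $e'\to P\breve H\to-e'$. This is the exterior product of $[P\breve H]$ with the Bott generator of $KK(\RR,S\RR[e'])$, which is invertible.
\end{proof}

\begin{theorem}\label{thm:physical}
A gapped Hamiltonian $H$ can be stably deformed to a gapped Hamiltonian with invertible truncation if and only if $\ind^+(H)=0$.
\end{theorem}
\begin{proof}
If $\breve H'$ is invertible, then $\ind^+(H')=0$ by Lemma \ref{lem:toeplitz}. Conversely, suppose that $\ind^+(H)=0$. By that lemma and (vD), there is an odd self-adjoint invertible matrix $H^\sharp$ over $\cT$ whose image over $A$ has class $[H]$. Lemma \ref{lem:linear} below replaces $H^\sharp$ by a truncation.
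\end{proof}

The deformation here respects all of $G$, and no boundary term has to be added. Conversely, Lemma \ref{lem:toeplitz} shows that if $\ind^+(H)\ne0$, then no boundary term from $\cI$ can open a gap.

\subsection{Phases seen only by the entanglement spectrum}
If $\Sigma$ is rational and $G_0=N$, then $E^+\cong E\oplus E$ and the two indices have the same kernel. The other rational case is as follows.

\begin{proposition}\label{prop:difference}
Let $\Sigma$ be rational, with $G_0\ne N$. Then
\[
\Ker\ind^+/\Ker\ind\ \cong\ \Coker\big(K(D\rtimes N)\to K(D\rtimes G_0)\big).
\]
\end{proposition}
\begin{proof}
Normalise so that $O=\ZZ$ and $Y=\ZZ+\frac12$. The map $(y,o)\mapsto y+o/4$ identifies $O\times\{\pm1\}$ with the orbit of $\frac14$, and preserves the functions $s_j$. So $\ind^+$ is the index for the cut at height $\frac14$. By Theorem \ref{thm:exact} for that cut, $\Ker\ind^+$ is the cokernel of a connecting map
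\[
\partial:K_1(E^+)\to K(A_0)\oplus K(A_{1/2}).
\]
Also, $\Ker\ind$ is the image of $K(A_{1/2})$. The quotient is therefore the cokernel of the first component of $\partial$.

Compute this component by naturality, using the $N$-equivariant subextension given by evaluating $C_0(0,\frac12)$ at $\frac14$. Its quotient gives a full corner of $E^+$. Its connecting map to the interval $(0,\frac14)$ is an isomorphism, and $C_0(0,\frac14)\subset C_0(-\frac14,\frac14)$ is an $N$-equivariant homotopy equivalence. So the component is an isomorphism onto $K(D\rtimes N)$, followed by the map induced by $N\subset G_0$.
\end{proof}

\begin{corollary}\label{cor:bieberbach}
Let $G$ be a torsion-free space group in 3D, and $\Sigma$ a rational plane with $G_0\ne N$. For chiral Hamiltonians, $\Ker\ind^+/\Ker\ind\cong\ZZ/2$. For Hamiltonians with no internal symmetry, this group is $\ZZ/2$ if $\Sigma/G_0$ is a torus, and $0$ if it is a Klein bottle.
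\end{corollary}
\begin{proof}
By the Baum--Connes isomorphism for these surface groups \cite{MV}, the map in Proposition \ref{prop:difference} is the push-forward in homology along the double cover $\Sigma/N\to\Sigma/G_0$. It acts on $H_1$ in the chiral case, and on $H_0\oplus H_2$ in the other. The cokernel on $H_1$ is $G_0/N$, and that on $H_0$ is zero. The group $H_2$ vanishes for a Klein bottle, and for a torus the cover has degree two.
\end{proof}

Call a phase \emph{atomic} if its class is a sum of classes induced from finite subgroups of $G$.

\begin{corollary}\label{cor:generic}
Suppose that $d\ge2$ and that the point group of $G$ is contained in $\{\pm1\}$. Let $\Sigma$ contain no lattice direction and no inversion centre. Then the entanglement spectrum across $\Sigma$ can be gapped by a stable deformation if and only if the phase is atomic.
\end{corollary}
\begin{proof}
Every $G_m$ is finite, and $O$ contains no mirror height. So every finite subgroup lies in some $G_m$ with $m\notin O$. Now apply Theorem \ref{thm:flat}.
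\end{proof}

\section{The mod 2 index for $\pg$}\label{sec:pg}
\subsection{A determinant formula and the count of zero modes}
We return to the notation of Section \ref{sec:warm}, and write $k=k_x\in\RR$. The operator $L(k)=e^{-\im k/2}\wt V(k)$ is a self-adjoint involution which commutes with $M_U$ and anticommutes with $\epsilon$. It satisfies $L(k+2\pi)=-L(k)$. The maps $f\mapsto(f\pm Lf)/\sqrt2$ identify the Hardy space with the two eigenspaces of $L$. On these, $M_U$ acts by the Toeplitz-plus-Hankel operators
\[
T_\pm(k)=P_+M_U(1\pm L(k))P_+.
\]
So $T_\pm$ are invertible, and they are unitary if $U$ is. For smooth $U$, the Hankel operator $T_+-T_-$ is trace class. We can then define
\[
w(k)=T_-(k)^{-1}T_+(k),\qquad\Delta(k)=\det w(k).
\]
Since $w(k+2\pi)=w(k)^{-1}$, any continuous logarithm of $\Delta$ satisfies
\begin{equation}\label{eq:mu}
\log\Delta(k)+\log\Delta(k+2\pi)=2\pi\im\,\mu(U)
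\end{equation}
for an integer $\mu(U)$. Its parity does not depend on the logarithm.

Suppose now that $U$ is unitary and real-analytic, as is the flattening of any gapped finite-range model. Let $r$ be the minimum of $\dim\Ker T_U(k)$ over $k$. Let $m(k)$ be the total order of vanishing at $k$ of those singular values of $T_U$ which do not vanish identically. For simple crossings, $m(k)=\dim\Ker T_U(k)-r$.

\begin{theorem}\label{thm:pg}
For every smooth invertible $U$ satisfying Eq.\ \eqref{eq:pg}, we have $\pi_*[U]=\mu(U)\bmod2$. If $U$ is also unitary and real-analytic, then
\[
\pi_*[U]=r+\sum_{k\in\cB_x}m(k)\mod2.
\]
\end{theorem}
\begin{proof}
The parity of $\mu$ is additive under direct sums and invariant under smooth homotopies. Continuous maps and homotopies can be smoothed, and Eq.\ \eqref{eq:pg} restored by averaging. So $\mu$ defines a homomorphism $\ZZ[U_r]\oplus\ZZ/2\to\ZZ/2$.

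For $U_r$ the Hankel operator vanishes, so $\mu(U_r)=0$. For $U_p$, the operators $T_\pm$ agree on all basis vectors except $e_2$, and $T_\pm e_2=\pm e^{\im k/2}e_1$. So $\Delta=-1$ and $\mu(U_p)=1$. The only non-zero homomorphism which kills $[U_r]$ is $\pi_*$. This proves the first formula.

For the second, note that $w$ is unitary and $2T_U=T_-(1+w)$. By analytic perturbation theory (\cite{Kato}, II.6 and VII.1), the eigenvalues of $w$ near $-1$ are locally of the form $-e^{\im t_j(k)}$, with $t_j$ real-analytic. The corresponding singular values of $T_U$ are $|\sin(t_j/2)|$. Exactly $r$ of the $t_j$ vanish identically, and $m(k)$ is the sum of the orders of the others at $k$. In particular, $m(k)\ne0$ for only finitely many $k$ in a period.

Away from those points, let $\alpha(k)$ be the sum of the arguments, taken in $(-\pi,\pi)$, of the eigenvalues of $w(k)$ other than $-1$. This function is continuous there, and $\alpha(k+2\pi)=-\alpha(k)$. We can write
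\[
-\im\log\Delta(k)=\pi r+\alpha(k)+2\pi\nu(k),
\]
with $\nu$ integer-valued and locally constant. Each $t_j$ which changes sign makes $\alpha$ jump by $\pm2\pi$. So $\nu$ jumps at $k$ by $m(k)$ modulo 2. By Eq.\ \eqref{eq:mu},
\[
\mu(U)=r+\nu(k)+\nu(k+2\pi)\equiv r+\sum_{k\in\cB_x}m(k)\pmod2.\qedhere
\]
\end{proof}

When the kernel has constant dimension, we recover Eq.\ \eqref{eq:false}. This covers $U_p$, for which $r=1$. In Example \ref{ex:flat} we have instead $r=0$ and $m(\pi)=1$. This is the enforced band crossing familiar from 1D nonsymmorphic chiral symmetry \cite{SSG}.

\subsection{Delocalisation by an average glide symmetry}
Let $\Omega$ be a compact metrisable $\pg$-space with an invariant probability measure, and $A=C(\Omega,\CC)\rtimes\pg$. An element $U\in M_n(A)$ gives operators $U_\omega$ on $\ell^2(\pg)^n$. If $\gamma$ is the generating glide along the cut and $\hat\gamma$ is the unitary implementing it, then $\hat\gamma U_\omega\hat\gamma^*=U_{\gamma\omega}$. An individual sample need not have any symmetry.

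Let $\Lambda$ project onto the sites with horizontal coordinate $x\ge0$. We say that $\breve U_\omega$ is \emph{localised at zero energy} if it and its adjoint are injective, and the unitary $\Phi_\omega$ in its polar decomposition makes $[\Lambda,\Phi_\omega]1_{|y|\le R}$ compact for every $R$. A Hilbert--Schmidt estimate shows that the compactness holds almost surely if the matrix elements between sites $v,v'$ satisfy
\[
\EE\,|\Phi_\omega(v,v')|^2\le C(1+|v-v'|)^{-s}\qquad\text{for some }s>3.
\]

\begin{theorem}\label{thm:disorder}
Suppose that the translation $\gamma^2$ acts ergodically on $\Omega$. Let $U\in M_n(A)$ be a unitary whose $K$-theory class comes from a periodic class with $\pi_*=1$. Then, almost surely, $\breve U_\omega$ is not localised at zero energy.
\end{theorem}

This applies, for instance, to the flattening of $U_p$ plus weak independent disorder with a $\pg$-invariant law.

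\begin{proof}
Let $\cL$ be the $C^*$-algebra of operators $X$ such that $[\Lambda,X]$, $1_SX$ and $X1_S$ are compact, for every vertical strip $S$ of finite width. It contains the operators given by $M_n(E^\circ)$, which are norm limits of finite-range operators supported near the cut. For invertible $W\in1+\cL$, let $\Fl(W)$ be the Fredholm index of $\Lambda W\Lambda$ on the range of $\Lambda$. This is a locally constant homomorphism. It is invariant under conjugation by $\epsilon$. It is also invariant under conjugation by $\hat\gamma$, which changes $\Lambda$ by a strip.

\emph{Step 1: a decoupling with odd index.} After adding an identity block, $U$ is homotopic to $U_\lambda\oplus U_r^l\oplus1$ for some $l\in\ZZ$, with $U_\lambda$ as in Example \ref{ex:gapped}. The truncation of the latter is invertible. Lift the homotopy to a path of invertibles in the algebra generated by truncations, starting from this truncation. At the other end we obtain an invertible covariant family $U^\sharp_\omega$ which commutes with $\epsilon$, such that $W=U^{-1}U^\sharp\in1+M_n(E^\circ)$. By homotopy invariance, $\Fl(W_\omega)=\Fl(U_\lambda^{-1}\breve U_\lambda)$. By Proposition \ref{prop:example}, the symbol of this last operator has determinant $-\lambda^2z/(1-\lambda^2z)$, of winding number one. So $\Fl(W_\omega)=\pm1$ by the Gohberg--Krein theorem.

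\emph{Step 2: localisation gives a decoupling with zero index.} Suppose that $\breve U_\omega$ is localised. Drop $\omega$, and put $W'=U^*\Phi$. The operators $X_0=\breve U-U$, $X_1=1-|\breve U|$ and $X_2=1-|\breve U^*|$ come from $M_n(E^\circ)$, and
\[
W'-1=U^*(X_0+\Phi X_1),\qquad\Phi X_1=X_2\Phi.
\]
So $(W'-1)1_S$ and $1_S(W'-1)$ are compact. Furthermore,
\[
[\Lambda,U^*\Phi X_1]=[\Lambda,U^*]X_2\Phi+U^*[\Lambda,\Phi]X_1+U^*\Phi[\Lambda,X_1].
\]
The first and third terms are compact because $U^*X_2,X_2,X_1\in\cL$, and the second is compact by localisation. Thus $W'\in1+\cL$.

Now $W'$ is the phase of $U^*\breve U=\frac12(1+U^*\epsilon U\epsilon)$. Conjugation by $\epsilon$ takes this operator to its adjoint. So $\epsilon W'\epsilon=W'^*$, and $\Fl(W')=0$.

\emph{Step 3: the two indices have the same parity.} Consider the set of $\omega$ for which $\Phi_\omega$ is unitary and $W'_\omega\in1+\cL$. It is Borel and $\gamma$-invariant, and $\Fl(W'_\omega)=0$ on it. If the theorem fails, it has full measure by ergodicity.

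The operator $Q=W^{-1}W'=(U^\sharp)^{-1}\Phi$ then lies in $1+\cL$ and has odd index. It commutes with $\epsilon$, so it splits as $Q^+\oplus Q^-$ on the two half-planes. The glide exchanges these, so $\Fl(Q^\mp_{\gamma\omega})=\Fl(Q^\pm_\omega)$. The measurable function $\Fl(Q^+_\omega)$ is therefore $\gamma^2$-invariant. It is almost surely constant, and $\Fl(Q^-_\omega)$ equals the same constant. Hence $\Fl(Q_\omega)$ is even, a contradiction.
\end{proof}

The ergodicity of $\gamma^2$ cannot be weakened to that of $\gamma$. If $\Omega$ consists of two points exchanged by $\gamma$, then $A$ is Morita equivalent to the algebra of functions on a 2-torus. Its $K$-theory is torsion-free, so the Klein bottle phase becomes trivial.

\section*{Outlook}
\addcontentsline{toc}{section}{Outlook}
Our criteria are stable ones, and say nothing about fragile obstructions at a fixed number of bands. They also use only the symmetries which preserve the direction of $\Sigma$. For a larger space group the indices remain obstructions, but we do not claim that their vanishing gives a deformation with the larger symmetry. Finally, we have assumed a spectral gap in the bulk, and have proved delocalisation only for $\pg$. It would be interesting to extend Theorem \ref{thm:disorder} to the classes in Corollary \ref{cor:bieberbach}, and to a bulk mobility gap.

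\appendix
\section{Appendix: Two technical lemmas}
The first lemma is a simple case of the going-down principle \cite{CEO}.

\begin{lemma}\label{lem:denjoy}
The map $q^*$ induces isomorphisms
\[
K_j\cF(C_0(\RR)\otimes Cl_1)\to K_j\cF(C_0(\wt\RR)\otimes Cl_1).
\]
\end{lemma}
\begin{proof}
A finite subgroup $G'\subset G$ acts on both lines trivially, or through a single reflection. We can identify $\wt\RR$ with $\RR$ equivariantly for $G'$, so that $q$ becomes a proper non-decreasing equivariant map. Linear interpolation with the identity shows that $q$ is a proper $G'$-homotopy equivalence.

Choose a $G$-invariant triangulation of $\EE^d$. The orbit of an open simplex $\varsigma$ is $G\times_{G'}\varsigma$, with $G'$ finite. After tensoring with $C_0(G\times_{G'}\varsigma)\otimes Cl(\EE^d)$, the crossed products by $G$ are Morita equivalent to crossed products by $G'$, so $q^*$ induces isomorphisms. By induction over the skeleta and the five lemma, the same holds after tensoring with $C_0(\EE^d)\otimes Cl(\EE^d)$. This algebra is $KK^G$-equivalent to $\RR$, through $\beta_{\EE^d}$.
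\end{proof}

The second uses the standard linearisation of polynomials by Schur complements, cf.\ \cite{HT}.

\begin{lemma}\label{lem:linear}
Let $H^\sharp$ be an odd self-adjoint invertible matrix over $\cT$, with image $H$ over $A$. Then $H$ can be stably deformed to a gapped $H'$ whose truncation is invertible.
\end{lemma}
\begin{proof}
Passing to matrices over $\cT$ amounts to repeating the orbitals, so we may take $H^\sharp\in\cT$. After a small perturbation, $H^\sharp$ is a finite sum of terms $v+v^*$, where each $v$ is an odd product of homogeneous truncations. Suppose that some $v$ has length at least two, and choose one of maximal length. Since $H_0\breve a$ is again a truncation, we can write $v=x^*H_0x'$, where $x,x'$ are even products of smaller length.

Add two copies of all the orbitals, at the same heights, and put
\[
H_1=\begin{pmatrix}0&-H_0\\-H_0&0\end{pmatrix},\qquad W=\begin{pmatrix}1&0&0\\x&1&0\\x'&0&1\end{pmatrix}.
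\]
The constant Hamiltonian $H_1$ is its own truncation. It corresponds to a real orthogonal matrix of determinant $(-1)^n=1$, so it is homotopic to the reference Hamiltonian. The even invertible $W$ is connected to $1$ by scaling $x$ and $x'$. Hence
\[
W^*(H^\sharp\oplus H_1)W=\begin{pmatrix}H^\sharp-v-v^*&-x'^*H_0&-x^*H_0\\-H_0x'&0&-H_0\\-H_0x&-H_0&0\end{pmatrix}
\]
is invertible, and its image over $A$ is a stable deformation of $H$. It has one term fewer of the maximal length. After finitely many such steps, all terms have length one. The invertible operator so obtained is the truncation of its image $H'$.
\end{proof}

\end{document}
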